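\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ti}{\mathbf T}
\newcommand{\Cnp}{C_{\mathrm{np}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\,d\mathrm v_g}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}

\title[Weyl remainders]{Weyl remainders: a short proof by the principal symbol calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canzani and Galkowski proved that the Weyl remainder, integrated over an open subset $W$ of a compact $n$-dimensional Riemannian manifold, is $O(\lambda^{n-1}/\Ti(\lambda^{-1}))$ when few geodesics over $W$ are nearly periodic up to a sub-logarithmic time $\Ti$. We give a short proof of this theorem. Apart from classical short time asymptotics, it uses only the principal symbol calculus, applied to one eigenfunction at a time. It needs no geodesic beams, no exotic symbol classes, and no expansion of Egorov's theorem beyond the leading term. The logarithmic gain on product manifolds follows by an elementary count of angles.
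\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n$, and $\{\phi_j\}_{j\ge0}$ is an orthonormal basis of $L^2(M)$ with $-\Delta_g\phi_j=\lambda_j^2\phi_j$ and $\lambda_j\geq0$. We study the spectral projector on the diagonal and the eigenvalue counting function,
$$
\Pi_\lambda(x,x)=\sum_{\lambda_j\le\lambda}|\phi_j(x)|^2=c_n\lambda^n+E_\lambda(x),\qquad N(\lambda)=\int_M\Pi_\lambda(x,x)\dv,
$$
where $c_n$ is $(2\pi)^{-n}$ times the volume of the unit ball in $\R^n$. The work of Levitan \cite{Lev}, Avakumovi\'c \cite{Ava} and H\"ormander \cite{Ho68} gives
\begin{equation}\label{e:hormander}
\sup_{x\in M}|E_\lambda(x)|\le C\lambda^{n-1},\qquad \lambda\ge1,
\end{equation}
and the round sphere shows that nothing better holds in general. When the closed geodesics fill a null set, Duistermaat and Guillemin \cite{DG} proved that $\int_ME_\lambda\dv=o(\lambda^{n-1})$. Canzani and Galkowski \cite{CG} found a version of this result that is both quantitative and local in $x$. The purpose of this article is to give a short proof of their theorem, stated as Theorem~\ref{t:main} below. We also recover the following application.

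\begin{theorem}[{\cite[Theorem 1]{CG}}]\label{t:product}
If $(M,g)$ is a Riemannian product of two closed manifolds of positive dimension, then
$$
N(\lambda)=c_n\vol_g(M)\lambda^n+O\big(\lambda^{n-1}/\log\lambda\big),\qquad\lambda\to\infty .
$$
\end{theorem}

\subsection{Integrated Weyl remainders}
Let $\varphi_t$ be the geodesic flow on $S^*M$ and $\mu$ the Liouville measure. Fix a Riemannian distance $d$ on $T^*M$, and write $B(q,R)$ and $B(U,R)$ for the open $R$-neighborhoods in $S^*M$ of a point $q$ and a set $U$. For $W\subset M$ put
$$
\mathcal P^R_W(t_0,T):=\big\{q\in S^*_WM:\ \varphi_t(B(q,R))\cap B(q,R)\ne\emptyset\text{ for some }t_0\le|t|\le T\big\}.
$$
The next two definitions are those of \cite{CG}.

\begin{definition}
A \emph{resolution function} is a continuous decreasing map $\Ti:(0,\infty)\to(0,\infty)$. It is \emph{sub-logarithmic} if it is differentiable and
\begin{equation}\label{e:sublog}
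(\log\log R^{-1})'\le(\log\Ti(R))'\le0,\qquad 0<R<1.
\end{equation}
We set $\Omega(\Ti):=\limsup_{R\to0^+}\Ti(R)/\log R^{-1}$.
\end{definition}

\begin{definition}
A set $W\subset M$ is \emph{$\Ti$ non-periodic}, with constants $t_0,\Cnp>0$, if
\begin{equation}\label{e:np}
\limsup_{R\to0^+}\ \mu\Big(B\big(\mathcal P^R_W(t_0,\Ti(R)),R\big)\Big)\,\Ti(R)\le\Cnp .
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{CG}}]\label{t:main}
Let $W\subset M$ be open with $\dim_{\mathrm{box}}\partial W<n$, and let $\Omega_0>0$. Suppose that $\Ti$ is a sub-logarithmic resolution function with $\Omega(\Ti)<\Omega_0$, and that $W$ is $\Ti$ non-periodic with constants $t_0,\Cnp$. Then, for all sufficiently large $\lambda$,
$$
\Big|\int_W\Pi_\lambda(x,x)\dv-c_n\vol_g(W)\lambda^n\Big|\le C_0\,\frac{\lambda^{n-1}}{\Ti(\lambda^{-1})} .
$$
One can take $C_0=C(1+\Omega_0)(1+\Cnp)+Ct_0$, where $C$ depends only on $(M,g)$ and $d$.
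\end{theorem}

\begin{remark}
The dependence of $C_0$ on $\Cnp$ and $t_0$ is left implicit in the statement in \cite{CG}, and it cannot be dropped. Indeed, on the round sphere every bounded $\Ti$ satisfies \eqref{e:np} with some $\Cnp$, and with any $\Cnp$ if $t_0>\sup\Ti$, while the remainder is not $o(\lambda^{n-1})$.
\end{remark}

Logarithmic gains go back to B\'erard \cite{Be}, who used a long time parametrix. Volovoy \cite{Vo} obtained them from dynamical hypotheses, for $W=M$ and with the measure in \eqref{e:np} bounded by a power of $R$; see also \cite[\S4.5.4]{Iv19}. The proof in \cite{CG} regards the kernel of the projector as a quasimode on $M\times M$ and decomposes it into geodesic beams.

The closest work, and the shortest earlier argument known to us, is that of Savale \cite{Sa}, which concerns the counting function, that is, $W=M$. It makes the method of Duistermaat--Guillemin and Ivrii \cite{Iv80} quantitative by means of three tools: the exotic calculus $\Psi_\delta$, Egorov's theorem up to the Ehrenfest time with $O(h^\infty)$ errors, and an expansion of the wave trace with amplitudes in $S_\delta$. The first two are also used in \cite{CG}. Our proof uses none of the three, and it covers every $W$ in Theorem~\ref{t:main}. We do not pursue the explicit exponents of \cite{Sa}, the general semiclassical operators of \cite{CG,Sa}, or the pointwise, off diagonal and Kuznecov estimates of \cite{CG}.

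\subsection{Weyl remainders and return times}
Both theorems follow from one inequality, which carries no dynamical hypothesis. Put $t_*:=\frac14\inj(M)$ and define the \emph{return time at scale $R$} by
\begin{equation}\label{e:tau}
\tau_R(q):=\inf\big\{t\ge t_*:\ \varphi_t(B(q,R))\cap B(q,R)\ne\emptyset\big\}\in[t_*,\infty].
\end{equation}
This function is upper semicontinuous, and the condition in \eqref{e:tau} is unchanged when $\varphi_t$ is replaced by $\varphi_{-t}$. Let $W_R$ be the set of points of $W$ at distance less than $R$ from $M\setminus W$.

\begin{theorem}\label{t:general}
There is $C>0$ such that for all open $W\subset M$, $\lambda\ge1$, $0<R<1$ and $T\ge t_*$,
$$
\lambda^{1-n}\Big|\int_WE_\lambda\dv\Big|\le C\int_{S^*_WM}\frac{d\mu}{\min(T,\tau_R)}+C\vol_g(W_R)+Ce^{CT}R^{-C}\lambda^{-1/2}.
$$
\end{theorem}

This is a finite frequency counterpart of the asymptotic bound by the integral of the reciprocal period in \cite[\S29.1]{HoIV}.

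\subsection{Outline and main ideas}
As in \cite{Iv80} and \cite[\S29.1]{HoIV}, we localize in phase space and apply a Tauberian inequality to each positive piece. Suppose that the support of a symbol $a$ does not return to itself at time $t$, and let $A=\Op(a)$. The principal symbol calculus shows that $\langle e^{it\sqrt{-\Delta_g}}A\phi_l,A\phi_l\rangle$ is $O(e^{C|t|}/\lambda_l)$. First order estimates with exponential loss are familiar from work on the rate of quantum ergodicity \cite{Ze}. Here such an estimate seems just too weak, since summing it over the $\lambda^n$ eigenfunctions with $\lambda_l\sim\lambda$ gives $\lambda^{n-1}$.

The main observation is that a single commutator confines this sum to $|\lambda_l-\lambda|\le\sqrt\lambda$, which saves a factor $\lambda^{1/2}$. The saving pays for any loss of the form $e^{CT}R^{-C}$ once $R=\lambda^{-\e}$ with $\e$ small, and by \eqref{e:sublog} a small $\e$ costs only a constant. It therefore does not matter how many derivatives of $a$ an estimate uses. In particular, the classical short time asymptotics, which are stated for a fixed symbol, suffice: the Banach--Steinhaus theorem makes them uniform.

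We collect the classical input in \S\ref{s:basic} and estimate one microlocal piece in \S\ref{s:piece}. Theorems~\ref{t:general} and~\ref{t:main} are proved in \S\ref{s:weyl}, and Theorem~\ref{t:product} in Appendix~\ref{s:product}.

\section{Basic estimates}\label{s:basic}

In this section and the next, $n\ge2$ and $\lambda\ge1$. Constants $C$ may change from line to line, and depend only on $(M,g)$ and on choices that are fixed once and for all. We write $\|\cdot\|$ for the norm of $L^2(M)$ and for the operator norm, $\hat f(t)=\int e^{-its}f(s)\,ds$, and
$$
\langle s\rangle:=(1+s^2)^{1/2},\qquad w(s):=\langle s\rangle^{-n-3}.
$$
For integers $m\geq1$ we have $m\le2\lambda\langle m-\lambda\rangle$, and hence
\begin{equation}\label{e:peetre}
\sum_{m\ge1}\langle m-\lambda\rangle^{-n-1}m^\sigma\le C\lambda^\sigma,\qquad 0\le\sigma\le n-1 .
\end{equation}
By \eqref{e:hormander}, at most $Cm^{n-1}$ of the $\lambda_j$ lie in $[m-1,m+1]$. Therefore
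\begin{equation}\label{e:sums}
\sum_j\langle\lambda_j-\lambda\rangle^2w(\lambda_j-\lambda)\le C\lambda^{n-1},\qquad
\sum_j\frac{w(\lambda_j-\lambda)}{1+\lambda_j}\le C\lambda^{n-2}.
\end{equation}

\subsection{The principal symbol calculus}
The operator $P:=\sqrt{-\Delta_g}$ is a classical pseudodifferential operator of order one with principal symbol $|\xi|_g$ \cite{Se}. Our symbols are real functions in $C^\infty(S^*M)$, extended homogeneously of degree zero. Fix a linear quantization using a finite atlas, a partition of unity and a cutoff near $\xi=0$, and take its symmetric part. Then $\Op(a)$ is a self-adjoint classical operator of order zero with principal symbol $a$.

Let $X$ be the generator of $\varphi_t$, and let $\chi\in C^\infty(M;\R)$. By the standard calculus \cite[\S18.1]{HoIII}, $[P,\Op(a)]$ has order zero, while
$$
\Op(a)\Op(b)-\Op(ab),\qquad i[P,\Op(a)]-\Op(Xa),\qquad \Op(\chi)-\chi
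$$
have order $-1$ and so map $H^{-1}(M)$ to $L^2(M)$. The norms are controlled by finitely many derivatives of the symbols. Since $\|\phi_j\|_{H^{-1}}\le C(1+\lambda_j)^{-1}$, there is an integer $k$ such that
\begin{align}
\|\Op(a)\|+\|[P,\Op(a)]\|&\le C\|a\|_{C^k},\label{e:bounded}\\
\|(\Op(a)\Op(b)-\Op(ab))\phi_j\|&\le C\|a\|_{C^k}\|b\|_{C^k}(1+\lambda_j)^{-1},\label{e:product}\\
\|(i[P,\Op(a)]-\Op(Xa))\phi_j\|&\le C\|a\|_{C^k}(1+\lambda_j)^{-1},\label{e:commutator}\\
\|(\Op(\chi)-\chi)\phi_j\|&\le C\|\chi\|_{C^k}(1+\lambda_j)^{-1}.\label{e:mult}
\end{align}
We will enlarge $k$ once, in Lemma~\ref{l:local}. For any fixed $k$, iterating the bounds for $|t|\le1$ gives
\begin{equation}\label{e:growth}
\|a\circ\varphi_t\|_{C^k}\le Ce^{C|t|}\|a\|_{C^k},\qquad d(\varphi_tq,\varphi_tq')\le Ce^{C|t|}d(q,q').
\end{equation}

\subsection{Short time asymptotics}
Fix real even Schwartz functions $\rho$ and $\kappa$ on $\R$ such that
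\begin{itemize}
\item $\hat\rho=1$ on $[-t_*,t_*]$ and $\supp\hat\rho\subset[-2t_*,2t_*]$;
\item $\kappa\ge0$, $\kappa>0$ on $[-1,1]$, $\int\kappa=1$, and $\hat\kappa(t)=0$ for $|t|\geq\min(1,t_*)$.
\end{itemize}
For $\kappa$, one may normalize the square of the Fourier transform of a narrow even bump function. We use two classical consequences of the wave parametrix for $|t|<\inj(M)$. For $s\ge1$,
\begin{align}
\sum_j\rho(s-\lambda_j)|\phi_j(x)|^2&=nc_ns^{n-1}+O(s^{n-3})\quad\text{uniformly in }x\in M,\label{e:DG}\\
\sum_j\kappa(s-\lambda_j)\langle\Op(b)\phi_j,\phi_j\rangle&=(2\pi)^{-n}s^{n-1}\int_{S^*M}b\,d\mu+O_b(s^{n-2})\quad\text{for each fixed }b.\label{e:Ho}
\end{align}
The first is \cite[Proposition 2.1]{DG}; there is no term $s^{n-2}$ because the subprincipal symbol of $P$ vanishes. Both are contained in \cite[Proposition 29.1.2]{HoIV}, which is recalled in \cite[\S2.2]{SZ}.

Put
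\begin{equation}\label{e:theta}
Y:=\mathbf 1_{(-\infty,0]},\qquad\theta:=Y-\rho*Y,
\end{equation}
so that $|\theta|\le Cw$. We have $(\rho*Y)(\lambda_j-\lambda)=\int_{-\infty}^\lambda\rho(s-\lambda_j)\,ds$. The integral of the left side of \eqref{e:DG} over $s\le1$ is $O(1)$, by \eqref{e:hormander} and the decay of $\rho$. Integrating \eqref{e:DG} therefore gives, uniformly in $x$,
\begin{equation}\label{e:remainder}
E_\lambda(x)=\sum_j\theta(\lambda_j-\lambda)|\phi_j(x)|^2+O(\lambda^{n-3/2}).
\end{equation}

The next lemma makes \eqref{e:Ho} uniform in the symbol.

\begin{lemma}\label{l:local}
If $k$ is large enough, then for all symbols $a$,
$$
\sum_jw(\lambda_j-\lambda)\|\Op(a)\phi_j\|^2\le C\lambda^{n-1}\|a\|_{L^2(\mu)}^2+C\lambda^{n-2}\|a\|_{C^k}^2 .
$$
\end{lemma}

\begin{proof}
The linear functionals
$$
\ell_m(b):=m^{2-n}\sum_j\kappa(m-\lambda_j)\langle\Op(b)\phi_j,\phi_j\rangle-(2\pi)^{-n}m\int_{S^*M} b\,d\mu,\qquad m=1,2,\dots,
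$$
are continuous on the Fr\'echet space $C^\infty(S^*M;\R)$ by \eqref{e:bounded}, and pointwise bounded by \eqref{e:Ho}. By the Banach--Steinhaus theorem, after enlarging $k$ we have $|\ell_m(b)|\le C\|b\|_{C^k}$ for all $m$ and $b$. Taking $b=a^2$ and using \eqref{e:product} and \eqref{e:sums}, we obtain
$$
\sum_j\kappa(m-\lambda_j)\|\Op(a)\phi_j\|^2\le Cm^{n-1}\|a\|_{L^2(\mu)}^2+Cm^{n-2}\|a\|_{C^k}^2 .
$$
Each $\lambda_j$ is within $1$ of some $m\geq1$, so $w(\lambda_j-\lambda)\le C\sum_{m\ge1}w(m-\lambda)\kappa(m-\lambda_j)$. The lemma now follows from \eqref{e:peetre}.
\end{proof}

\section{Smoothed projector with a non-return condition}\label{s:piece}

The goal of this section is to estimate the sum in \eqref{e:remainder} after localizing it to a set that does not return to itself before time $T$.

\begin{proposition}\label{p:piece}
Let $T\ge t_*$, and suppose that $a\cdot(a\circ\varphi_t)=0$ for $t_*\le|t|<T$. Then
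$$
\Big|\sum_j\theta(\lambda_j-\lambda)\|\Op(a)\phi_j\|^2\Big|\le\frac CT\lambda^{n-1}\|a\|_{L^2(\mu)}^2+Ce^{CT}\lambda^{n-3/2}\|a\|_{C^k}^2 .
$$
\end{proposition}

For $T=t_*$ the hypothesis is empty, so symbols that return quickly need no separate treatment. The proof rests on two lemmas. The first is a variant of Esseen's smoothing inequality \cite{Es}. The majorant in its proof is due to Bohman \cite{Bo} (see \cite{Pi}), and Safarov \cite{Saf} uses a similar one in spectral theory.

\begin{lemma}\label{l:tauber}
Let $\nu$ be a finite positive measure on $\R$, $T\ge t_*$ and $\eta\geq0$. If $|\hat\nu(t)|\le\eta$ for $t_*\le|t|<T$, then
$$
\Big|\int\theta\,d\nu\Big|\le\frac CT\int w\,d\nu+CT\eta .
$$
\end{lemma}

\begin{proof}
Let $\beta:=\int|u|\kappa(u)\,du$ and
$$
F(s):=\int_s^\infty(1+u/\beta)\kappa(u)\,du .
$$
Then $F(-\infty)=F(0)=1$ and $F(+\infty)=0$. Moreover, $F$ is nondecreasing for $s\le-\beta$ and nonincreasing for $s\ge-\beta$. Hence $F\ge Y$. Also, $F-Y$ decays rapidly and $\supp\hat F\subset[-1,1]$. Put
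$$
F_T(s):=F(Ts),\qquad r(s):=(F-Y)(Ts)\ge0,\qquad f:=F_T-\rho*F_T .
$$
Since $F_T=Y+r$, we have $f=\theta+r-\rho*r$, and so
$$
\theta\le f+\rho*r .
$$
Because $T\ge t_*$, a change of variables gives
$$
|\rho*r(s)|\le Cw(s)\int\langle u\rangle^{n+3}r(u)\,du\le\frac CTw(s).
$$
Next, $f$ is continuous with $\|f\|_{L^1}\le C$. Thus $\hat f=(1-\hat\rho)\hat F_T$ is bounded by $C$, and it is supported in $t_*\le|t|\le T$. Fourier inversion gives $|\int f\,d\nu|\le CT\eta$, which proves the upper bound for $\int\theta\,d\nu$. For the lower bound, repeat the argument with the minorant $1-F(-s)\le Y(s)$ in place of $F$.
\end{proof}

The second lemma is the only step in which the wave group is followed for long times.

\begin{lemma}\label{l:egorov}
If $a\cdot(a\circ\varphi_t)=0$, then for all $l$,
$$
|\langle e^{itP}\Op(a)\phi_l,\Op(a)\phi_l\rangle|\le Ce^{C|t|}\|a\|_{C^k}^2(1+\lambda_l)^{-1}.
$$
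\end{lemma}

\begin{proof}
Put $a_s:=a\circ\varphi_s$ and $v(s):=e^{i(t-s)(P-\lambda_l)}\Op(a_s)\phi_l$. Since $\partial_sa_s=Xa_s$ and $P\phi_l=\lambda_l\phi_l$,
$$
v'(s)=e^{i(t-s)(P-\lambda_l)}\big(\Op(Xa_s)-i[P,\Op(a_s)]\big)\phi_l .
$$
By \eqref{e:commutator} and \eqref{e:growth},
$$
\|e^{it(P-\lambda_l)}\Op(a)\phi_l-\Op(a_t)\phi_l\|=\|v(0)-v(t)\|\le Ce^{C|t|}\|a\|_{C^k}(1+\lambda_l)^{-1}.
$$
Since $aa_t=0$, \eqref{e:product} and \eqref{e:growth} give
$$
|\langle\Op(a_t)\phi_l,\Op(a)\phi_l\rangle|\leq\|\Op(a)\Op(a_t)\phi_l\|\le Ce^{C|t|}\|a\|_{C^k}^2(1+\lambda_l)^{-1}.
$$
These two estimates and \eqref{e:bounded} prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:piece}]
Write $A:=\Op(a)$, and set
$$
\mathcal I:=\{l:\ |\lambda_l-\lambda|\le\sqrt\lambda\},\qquad
\nu_j:=\sum_{l\in\mathcal I}|\langle A\phi_j,\phi_l\rangle|^2,\qquad
\nu:=\sum_j\nu_j\,\delta_{\lambda_j-\lambda}.
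$$
We first compare $\nu_j$ with $\|A\phi_j\|^2$. Since $(P-\lambda)A\phi_j=[P,A]\phi_j+(\lambda_j-\lambda)A\phi_j$, \eqref{e:bounded} gives
$$
0\le\|A\phi_j\|^2-\nu_j\le\lambda^{-1}\|(P-\lambda)A\phi_j\|^2\le C\lambda^{-1}\langle\lambda_j-\lambda\rangle^2\|a\|_{C^k}^2 .
$$
By \eqref{e:sums}, the sum in the proposition thus differs from $\int\theta\,d\nu$ by at most $C\lambda^{n-2}\|a\|_{C^k}^2$.

Since $A$ is self-adjoint, we can exchange the roles of $j$ and $l$. This shows that $\nu$ has finite mass $\sum_{l\in\mathcal I}\|A\phi_l\|^2$, and that
$$
\hat\nu(t)=e^{it\lambda}\sum_{l\in\mathcal I}\langle e^{-itP}A\phi_l,A\phi_l\rangle .
$$
By \eqref{e:hormander}, $\#\mathcal I\le C\lambda^{n-1/2}$. Also $1+\lambda_l\ge\lambda/2$ for $l\in\mathcal I$. Lemma~\ref{l:egorov} therefore gives
$$
|\hat\nu(t)|\le Ce^{CT}\lambda^{n-3/2}\|a\|_{C^k}^2,\qquad t_*\le|t|<T .
$$
To finish, apply Lemma~\ref{l:tauber}, and bound $\int w\,d\nu$ by Lemma~\ref{l:local} using $\nu_j\le\|A\phi_j\|^2$.
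\end{proof}

\section{The Weyl law}\label{s:weyl}

\subsection{Proof of Theorem~\ref{t:general}}
If $n=1$, then $M$ is a circle and $\tau_R$ is at most its length, so the theorem follows from \eqref{e:hormander}. Assume $n\ge2$.

Choose $O(R^{1-2n})$ symbols $\psi_i$ with
$$
\sum_i\psi_i^2=1,\qquad\operatorname{diam}\supp\psi_i<R,\qquad\|\psi_i\|_{C^k}\le CR^{-k}.
$$
They are obtained by normalizing bump functions centered on a maximal $cR$-separated set, with $c$ small and fixed. Carry out the same construction on $M$, and add up the squares of those functions whose supports lie in $W$. This gives $\chi\in C_c^\infty(W;[0,1])$ with $\chi=1$ on $W\setminus W_R$ and $\|\chi\|_{C^k}\le CR^{-k}$. Put $a_i:=\chi\psi_i$, discarding those that vanish identically. Then
$$
\sum_ia_i^2=\chi^2,\qquad\sum_i\|a_i\|_{C^k}^2\le CR^{-C}.
$$
By \eqref{e:product} and \eqref{e:mult},
$$
\|\chi\phi_j\|^2=\sum_i\|\Op(a_i)\phi_j\|^2+O\big(R^{-C}(1+\lambda_j)^{-1}\big).
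$$
We use \eqref{e:hormander} to replace $\mathbf 1_W$ by $\chi^2$, and then apply \eqref{e:remainder} and \eqref{e:sums}. The result is
\begin{equation}\label{e:split}
\int_WE_\lambda\dv=\sum_i\sum_j\theta(\lambda_j-\lambda)\|\Op(a_i)\phi_j\|^2+O\big(\lambda^{n-1}\vol_g(W_R)+R^{-C}\lambda^{n-3/2}\big).
\end{equation}

Let $T_i\in[t_*,T]$ be the supremum of $\min(T,\tau_R)$ over $\supp a_i$. If $t_*\le|t|<T_i$, then $|t|<\tau_R(q)$ for some $q\in\supp a_i$. As $\supp a_i\subset B(q,R)$, it follows that $a_i\cdot(a_i\circ\varphi_t)=0$. So Proposition~\ref{p:piece} applies to $a_i$ with time $T_i$, and the double sum in \eqref{e:split} is at most
$$
C\lambda^{n-1}\sum_iT_i^{-1}\|a_i\|_{L^2(\mu)}^2+Ce^{CT}R^{-C}\lambda^{n-3/2}
$$
in absolute value. Finally,
\[
\sum_iT_i^{-1}\|a_i\|_{L^2(\mu)}^2\le\int_{S^*M}\frac{\chi^2\,d\mu}{\min(T,\tau_R)}\le\int_{S^*_WM}\frac{d\mu}{\min(T,\tau_R)} .\tag*{\qed}
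\]

\subsection{Proof of Theorem~\ref{t:main}}
Increasing $t_0$ preserves \eqref{e:np}, so we may assume $t_0\ge t_*$. If $\sup\Ti\le2t_0$, then \eqref{e:hormander} gives the theorem with $C_0=Ct_0$. We may therefore assume that $T:=\Ti(R)>2t_0$ for all small $R$.

We first deal with returns before time $t_0$, by iterating them. Let $K\geq1$ be a common Lipschitz constant for the maps $\varphi_s$ with $|s|\le t_0$, and put $L:=1+4Kt_0/t_*$. We claim that
\begin{equation}\label{e:iterate}
\{q\in S^*_WM:\ \tau_{R/L}(q)<T\}\subset\mathcal P^R_W(t_0,T).
\end{equation}
For $q$ in the left side there are $t\in[t_*,T)$ and $q'$ such that both $q'$ and $\varphi_tq'$ lie in $B(q,R/L)$. Let $m$ be the least positive integer with $mt\ge t_0$. Then $m\le2t_0/t_*$, and $mt\le T$ because either $m=1$ or $mt<2t_0$. Moreover,
$$
d(\varphi_{mt}q',q)\le d(q',q)+\sum_{i=0}^{m-1}d\big(\varphi_{it}(\varphi_tq'),\varphi_{it}q'\big)<(1+2mK)\frac RL\le R .
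$$
This proves \eqref{e:iterate}. Together with \eqref{e:np}, it shows that for small $R$,
\begin{equation}\label{e:integral}
\int_{S^*_WM}\frac{d\mu}{\min(T,\tau_{R/L})}\le\frac{\mu(S^*M)}T+\frac{\mu(\mathcal P^R_W(t_0,T))}{t_*}\le\frac{C(1+\Cnp)}{\Ti(R)} .
\end{equation}

Let $C_1\ge1$ be the constant in Theorem~\ref{t:general}. We apply that theorem at scale $R/L$ with
$$
\e:=\frac1{4C_1(1+\Omega_0)},\qquad R:=\lambda^{-\e},\qquad T=\Ti(R).
$$
By \eqref{e:sublog}, $\Ti(r)/\log r^{-1}$ is nondecreasing in $r\in(0,1)$, so $\Ti(R)\ge\e\,\Ti(\lambda^{-1})$. Hence \eqref{e:integral} is at most $C(1+\Omega_0)(1+\Cnp)/\Ti(\lambda^{-1})$.

It remains to bound the other two terms in Theorem~\ref{t:general}. For large $\lambda$ we have $T\le\Omega_0\,\e\log\lambda$, and so
$$
e^{C_1T}(R/L)^{-C_1}\lambda^{-1/2}\le L^{C_1}\lambda^{-1/4}.
$$
The set $W_{R/L}$ lies in the $R$-neighborhood of $\partial W$. Since $\dim_{\mathrm{box}}\partial W<n$, its volume is $O(R^\sigma)=O(\lambda^{-\e\sigma})$ for some $\sigma>0$. As $\Ti(\lambda^{-1})\le\Omega_0\log\lambda$ for large $\lambda$, both terms are $o(1/\Ti(\lambda^{-1}))$. This completes the proof. \qed

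\appendix

\section{Product manifolds}\label{s:product}

Let $M=M_1\times M_2$ be as in Theorem~\ref{t:product}, with $n_i=\dim M_i$. The product structure enters through the freedom to vary the speeds in the two factors, as it does in \cite{IW,CG,Zh}. We use it in the following elementary form.

\begin{lemma}\label{l:angles}
For $T\ge t_*$ and $0<R<1$, we have $\mu\{\tau_R<T\}\le Ce^{CT}R$.
\end{lemma}

\begin{proof}
Outside a null set, write $q=(x_1,x_2;\,\xi_1\cos\alpha,\,\xi_2\sin\alpha)$ with $\xi_i\in S^*_{x_i}M_i$ and $0<\alpha<\pi/2$. In these coordinates
$$
d\mu=\cos^{n_1-1}\!\alpha\,\sin^{n_2-1}\!\alpha\;d\alpha\,d\mu_1\,d\mu_2,
$$
where $\mu_i$ is the Liouville measure on $S^*M_i$. It is thus enough to fix both $(x_i,\xi_i)$ and bound the measure of the set of $\alpha$ with $\tau_R(q)<T$.

Let $\gamma_i$ be the unit speed geodesic in $M_i$ determined by $(x_i,\xi_i)$. The geodesic determined by $q$ is $t\mapsto(\gamma_1(t\cos\alpha),\gamma_2(t\sin\alpha))$. If $\tau_R(q)<T$, then by \eqref{e:growth} it comes within $\delta:=Ce^{CT}R$ of $(x_1,x_2)$ at some time $t\in[t_*,T)$. Hence
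$$
(t\cos\alpha,t\sin\alpha)\in S_1\times S_2,\qquad S_i:=\{s\in[0,T]:\ \operatorname{dist}(\gamma_i(s),x_i)\le\delta\}.
$$
If $s,s'\in S_i$ and $|s-s'|<\inj(M_i)$, then $|s-s'|=\operatorname{dist}(\gamma_i(s),\gamma_i(s'))\le2\delta$. So $S_i$ is covered by $O(T)$ intervals of length $2\delta$, and $S_1\times S_2$ by $O(T^2)$ squares of side $2\delta$. The part of such a square outside the disk $\{|z|<t_*\}$ subtends an angle $O(\delta)$ at the origin. The set of $\alpha$ in question therefore has measure $O(T^2\delta)$, and the factor $T^2$ can be absorbed into $e^{CT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
Theorem~\ref{t:general} with $W=M$ and Lemma~\ref{l:angles} give
$$
\lambda^{1-n}\big|N(\lambda)-c_n\vol_g(M)\lambda^n\big|\le\frac CT+Ce^{CT}R+Ce^{CT}R^{-C}\lambda^{-1/2}.
$$
Take $R=\lambda^{-\e}$ and $T=\e^2\log\lambda$. For $\e>0$ small and fixed, the last two terms are bounded by a negative power of $\lambda$.
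\end{proof}

\begin{thebibliography}{99}

\bibitem{Ava}
V.~G. Avakumovi\'c.
\newblock \"Uber die Eigenfunktionen auf geschlossenen Riemannschen Mannigfaltigkeiten.
\newblock {\em Math. Z.}, 65:327--344, 1956.

\bibitem{Be}
P.~H. B\'erard.
\newblock On the wave equation on a compact Riemannian manifold without conjugate points.
\newblock {\em Math. Z.}, 155:249--276, 1977.

\bibitem{Bo}
H.~Bohman.
\newblock Approximate Fourier analysis of distribution functions.
\newblock {\em Ark. Mat.}, 4:99--157, 1961.

\bibitem{CG}
Y.~Canzani and J.~Galkowski.
\newblock Weyl remainders: an application of geodesic beams.
\newblock {\em Invent. Math.}, 232:1195--1272, 2023. arXiv:2010.03969.

\bibitem{DG}
J.~J. Duistermaat and V.~W. Guillemin.
\newblock The spectrum of positive elliptic operators and periodic bicharacteristics.
\newblock {\em Invent. Math.}, 29:39--79, 1975.

\bibitem{Es}
C.-G. Esseen.
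\newblock Fourier analysis of distribution functions.
\newblock {\em Acta Math.}, 77:1--125, 1945.

\bibitem{Ho68}
L.~H\"ormander.
\newblock The spectral function of an elliptic operator.
\newblock {\em Acta Math.}, 121:193--218, 1968.

\bibitem{HoIII}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators III}.
\newblock Springer, 1985.

\bibitem{HoIV}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators IV}.
\newblock Springer, 1985.

\bibitem{IW}
A.~Iosevich and E.~Wyman.
\newblock Weyl law improvement for products of spheres.
\newblock {\em Anal. Math.}, 47:593--612, 2021.

\bibitem{Iv80}
V.~Ivrii.
\newblock The second term of the spectral asymptotics for a Laplace--Beltrami operator on manifolds with boundary.
\newblock {\em Funktsional. Anal. i Prilozhen.}, 14(2):25--34, 1980.

\bibitem{Iv19}
V.~Ivrii.
\newblock {\em Microlocal analysis, sharp spectral asymptotics and applications I}.
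\newblock Springer, 2019.

\bibitem{Lev}
B.~M. Levitan.
\newblock On the asymptotic behavior of the spectral function of a self-adjoint differential equation of the second order.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 16:325--352, 1952.

\bibitem{Pi}
I.~Pinelis.
\newblock More on the nonuniform Berry--Esseen bound.
\newblock arXiv:1302.0516, 2013.

\bibitem{Saf}
Yu.~Safarov.
\newblock Fourier Tauberian theorems and applications.
\newblock {\em J. Funct. Anal.}, 185:111--128, 2001.

\bibitem{Sa}
N.~Savale.
\newblock Quantitative version of Weyl's law.
\newblock arXiv:2303.01407, 2023.

\bibitem{Se}
R.~T. Seeley.
\newblock Complex powers of an elliptic operator.
\newblock {\em Proc. Sympos. Pure Math.}, 10:288--307, 1967.

\bibitem{SZ}
C.~D. Sogge and S.~Zelditch.
\newblock Riemannian manifolds with maximal eigenfunction growth.
\newblock {\em Duke Math. J.}, 114:387--437, 2002.

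\bibitem{Vo}
A.~V. Volovoy.
\newblock Improved two-term asymptotics for the eigenvalue distribution function of an elliptic operator on a compact manifold.
\newblock {\em Comm. Partial Differential Equations}, 15:1509--1563, 1990.

\bibitem{Ze}
S.~Zelditch.
\newblock On the rate of quantum ergodicity I: upper bounds.
\newblock {\em Comm. Math. Phys.}, 160:81--92, 1994.

\bibitem{Zh}
C.~Zhang.
\newblock Sharp logarithmic improvements for spectral projections.
\newblock arXiv:2612.01971, 2026.

\end{thebibliography}

\end{document}
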